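\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\wT}{\widehat{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\zz}{\mathfrak{z}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\val}{val}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}

\begin{document}

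\title{Character theory along a torus through a torsion element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E46; Secondary 17B22, 20G41}

\begin{abstract}
Nadimpalli, Pattanayak and Prasad expressed the value of an irreducible character of a complex semisimple group $G$ at the principal element $C_m$ as a signed quotient of two dimensions for a group $G(m)$, which is defined through the dual group. We lift this equality of numbers to an identity of characters on the coset of $C_m$ by the connected centre of a Levi subgroup. We characterize the Levi subgroups for which the identity holds, and exhibit such subgroups in every type. This gives factorization theorems of Littlewood's kind for the five exceptional groups.

For every simple $G$ we also find all $m$ for which the principal class is the only class of order dividing $m$ in the dual group with a centralizer of least dimension. At an arbitrary torsion element we prove a vanishing criterion, in terms of Macdonald's representations of the Weyl group, which is finer than the comparison of centralizer dimensions. It is exact for elements of odd prime order in the classical groups.
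\end{abstract}

\maketitle
\tableofcontents

\part*{Part A: Restriction to a coset of a torus}

\section{Introduction}

Let $G$ be a simply connected complex semisimple group, and $x$ an element of finite order in $G$. The value at $x$ of an irreducible character of $G$ is sometimes, up to a simple factor, the dimension of a representation of another group. A dimension is itself a character value, so one may ask whether the equality extends to an identity between characters on a family of elements through $x$. The model is the theorem of Littlewood and Richardson \cite{LR}, found again by Prasad \cite{Pr}. On the matrices with eigenvalues $e^{2\pi ij/m}t_l$, where $0\le j<m$ and $1\le l\le n$, an irreducible character of $\GL_{mn}(\C)$ either vanishes identically or is, up to sign, a product of $m$ characters of $\GL_n(\C)$ at $(t_1^m,\dots,t_n^m)$.

For general $G$ the numerical statement is the main theorem of Nadimpalli, Pattanayak and Prasad \cite[Theorem 4.1]{NPP}. Let $\Theta_\lambda$ be the character of highest weight $\lambda$, and let $C_m=\rho^\vee(e^{2\pi i/m})$. For a weight $\eta$, let $s_\eta=\eta(e^{2\pi i/m})$, an element of the dual group $\wG$. Let $G(m)$ be the group dual to the connected centralizer of $s_\rho$. Their theorem has three parts.
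\begin{enumerate}
\item[(a)] $\Theta_\lambda(C_m)\neq0$ if and only if $s_{\lambda+\rho}$ and $s_\rho$ have centralizers of the same dimension.
\item[(b)] If $w(\lambda+\rho)=\rho+m\mu$, with $w$ in the Weyl group suitably normalized, then
\[
\Theta_\lambda(C_m)=(-1)^w\mu(c(G))\,d_\lambda/d_m .
\]
Here $c(G)=C_m^m$, and $d_\lambda$, $d_m$ are dimensions of irreducible representations of the Lie algebra of $G(m)$.
\item[(c)] Let $G$ be simple and let $m$ divide the Coxeter number $h$. Exclude $(E_6,4)$ and $(E_7,9)$, and in type $D$ assume that $h/m$ is odd. Then $\Theta_\lambda(C_m)\ne0$ if and only if $s_{\lambda+\rho}$ is conjugate to $s_\rho$.
\end{enumerate}
The introduction of \cite{NPP} leaves two problems open: to pass from dimensions to characters in (b), and to decide what happens to (c) when $m\nmid h$. Our main result, Theorem \ref{main}, treats both. It replaces (b) by an identity
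\[
\Theta_\lambda(C_m\,t)=(-1)^w\mu(c(G))\,\frac{X_{\rho+m\mu}(t^m)}{X_\rho(t^m)},
\]
where $t$ runs over the connected centre of a Levi subgroup $L$, and the $X$'s are characters for $G(m)$. At $t=1$ this is (b). We give a necessary and sufficient condition on $L$ for the identity to hold. We verify the condition for a family of Levi subgroups of the classical groups, and for eighteen pairs $(G,m)$ with $G$ exceptional. For instance, every irreducible character of $E_8$ is, on a four dimensional coset through $C_2$, either zero or a signed quotient of two irreducible characters of ${\rm Spin}_{16}$. The theorem also lists all pairs $(G,m)$ for which the conclusion of (c) holds.

For the classical groups, factorizations of this kind are due to Lecouvey \cite{Le} and to Ayyer and Kumari \cite{AK}, with extensions by Albion \cite{Al} and Kumari \cite{Ku}. Where our classical cases overlap with theirs, we add only a statement and a proof that do not depend on the type. We know of no earlier form of the identity for the exceptional groups. Our choice of Levi subgroups there was suggested by the exceptional pairs of Kac and Wakimoto \cite{KW} and of Elashvili, Kac and Vinberg \cite{EKV}, although we use no result from these papers.

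The closest work since \cite{NPP} is that of Karmakar \cite{K1,K2,K3}, who computes the characters of the exceptional groups at all elements of adjoint order $2$ and $3$. His reduction theorem is Theorem 6.1 of both \cite{K2} and \cite{K3}, and \cite[\S1.4]{K2} notes that it is available for any order $m$. It shows that $\Theta_\lambda(x)=0$ if $s_{\lambda+\rho}$ has a centralizer of larger dimension than that of $x$, and that $\Theta_\lambda(x)$ is a constant times a dimension if the two dimensions agree. We therefore regard Question 8.1 of \cite{NPP} as answered by his argument. What we add at a general torsion element is the order of vanishing, a formula for the constant, an expansion along a torus, and a finer vanishing criterion with a converse. Karmakar also has a product formula for $G_2$ along a curve through the non-principal element of order $3$ \cite[Theorem D]{K3}; that curve is not one of the cosets in Theorem \ref{main}.

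The sections are arranged as follows. Section \ref{prelim} fixes notation. Section \ref{recip} compares a character of $G$ at $x$ with a character of the dual group at $s_\eta$. Section \ref{torus} applies this inside a Levi subgroup to expand $\Theta_\lambda$ along a torus, and contains the main theorem. Section \ref{examples} works out examples in $G_2$ and $E_8$, and Section \ref{general} proves the vanishing criterion.

Part B supplies the case-by-case parts of the main theorem. Section \ref{kac} recalls Kac coordinates and proves a counting lemma. Sections \ref{classical} and \ref{exceptional} treat the classical and the exceptional groups. No machine computation is used.

\section{Notation and preliminaries}\label{prelim}

Throughout, $G$ is simply connected and semisimple of rank $r$, and $m\ge1$ is an integer. Fix a maximal torus $T$ with Lie algebra $\ttt$, with roots $\Phi$, positive roots $\Phi^+$ and Weyl group $W$. Let $P\supset Q$ be the weight and root lattices, and $P^\vee\supset Q^\vee$ the coweight and coroot lattices. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots. Put $\ee(z)=e^{2\pi iz}$, and define $\Exp:\ttt\to T$ by $\mu(\Exp H)=\ee(\la\mu,H\ra)$ for $\mu\in P$. Thus $C_m=\Exp(\rho^\vee/m)$ and $c(G)=\Exp(\rho^\vee)$.

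A \emph{subsystem} is a subset $\Psi\subset\Phi$ stable under the reflections in its elements. It need not be closed. It has positive roots $\Psi^+=\Psi\cap\Phi^+$, with half-sum $\rho_\Psi$, and a Weyl group $W_\Psi$. For a subset $S\subset\Phi$ and a subsystem $\Psi$, put
\[
\Delta_S(H)=\prod_{\alpha\in S\cap\Phi^+}2i\sin\pi\la\alpha,H\ra,
\qquad
D_\Psi(v)=\prod_{\alpha\in\Psi^+}\frac{\la v,\alpha^\vee\ra}{\la\rho_\Psi,\alpha^\vee\ra}.
\]
If $\eta\in\ttt^*$ is integral on the coroots of $\Psi$, put
\[
\theta^\Psi_\eta(H)=\Delta_\Psi(H)^{-1}\sum_{w\in W_\Psi}(-1)^w\ee(\la w\eta,H\ra).
\]
This is skew in $\eta$ under $W_\Psi$. If $\eta$ is strictly dominant for $\Psi^+$, it is the irreducible character of highest weight $\eta-\rho_\Psi$ of the reductive Lie algebra with roots $\Psi$. In all cases it is an integral combination of exponentials with exponents in $\eta-\rho_\Psi+\Z\Psi$, and $\theta^\Psi_\eta(0)=D_\Psi(\eta)$. Hence
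\begin{equation}\label{shift}
\theta^\Psi_\eta(H+H_0)=\ee(\la\eta-\rho_\Psi,H_0\ra)\,\theta^\Psi_\eta(H)
\qquad\text{if }\la\Psi,H_0\ra\subset\Z .
\end{equation}
For subsystems $\Psi'\subset\Psi$, grouping the numerator by cosets gives the identity of Gross, Kostant, Ramond and Sternberg \cite{GKRS}:
\begin{equation}\label{descent}
\Delta_{\Psi\setminus\Psi'}\,\theta^\Psi_\eta=\frac1{|W_{\Psi'}|}\sum_{w\in W_\Psi}(-1)^w\theta^{\Psi'}_{w\eta}.
\end{equation}
We write $\theta_\eta=\theta^\Phi_\eta$, so that $\Theta_\lambda(\Exp H)=\theta_{\lambda+\rho}(H)$.

The map $\eta\mapsto s_\eta$ identifies $P/mP$ with the $m$-torsion of the dual torus $\wT$. The connected centralizer of $s_\eta$ is dual to a group with roots
\[
\Phi_\eta=\{\alpha\in\Phi: m\mid\la\eta,\alpha^\vee\ra\}.
\]
We put
\[
W_\eta=W_{\Phi_\eta},\qquad \chi_\eta=\theta^{\Phi_\eta}_{\eta/m}.
\]
Thus $\Phi_\rho$ is the root system of $G(m)$, and the dimensions in \cite{NPP} are $d_\lambda=\chi_{\lambda+\rho}(0)$ and $d_m=\chi_\rho(0)$.

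An element $x\in T$ with $x^m$ central has the form $\Exp(\xi/m)$ with $\xi\in P^\vee$. Adding an element of $mQ^\vee$, we may take $\xi$ strictly dominant. The centralizer of $x$ has roots $\Phi_x=\{\alpha: m\mid\la\alpha,\xi\ra\}$, and we put $W_x=W_{\Phi_x}$.

The letter $L$ denotes a standard Levi subgroup, possibly $G$ itself. It has roots $\Phi_L$ and Weyl group $W_L$, and $\zz_L\subset\ttt$ is the Lie algebra of its centre. We write $\theta^L_\eta$ for $\theta^{\Phi_L}_\eta$, and
\[
N_L(\eta)=|\Phi_\eta\cap\Phi_L^+|,\qquad N_L(x)=|\Phi_x\cap\Phi_L^+|.
\]
The subscript is dropped when $L=G$. So the centralizers of $s_\eta$ and $x$ have dimensions $r+2N(\eta)$ and $r+2N(x)$.

In a finite or affine Weyl group, the stabilizer of a point is generated by the reflections it contains \cite[\S\S1.12, 4.8]{Hu}. It follows that $W_\eta$ is the stabilizer of the class of $\eta$ in $P/mQ$. Taking a generic point of $\zz_L$, it also follows that
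\begin{equation}\label{intersect}
W_\eta\cap W_L=W_{\Phi_\eta\cap\Phi_L}.
\end{equation}
Finally, let $e_i$ be the exponents of $W_L$. Both $\Phi_L$ and its dual have $\#\{i:e_i\ge k\}$ positive roots of height $k$ \cite[\S3.20]{Hu}. Therefore
\begin{equation}\label{exponents}
N_L(\rho)=N_L(C_m)=\sum_i\lfloor e_i/m\rfloor .
\end{equation}

\section{Passage to the dual group: the reciprocity formula}\label{recip}

The Weyl numerator is symmetric in the weight and the point of evaluation. This classical symmetry is used in \cite[\S3]{NPP} on the line through $\rho^\vee$. We use it on the line through an arbitrary strictly dominant $\xi\in P^\vee$. Put
\[
\widehat\theta^L_\xi(v)=\frac{\sum_{w\in W_L}(-1)^w\ee(\la v,w\xi\ra)}{\prod_{\alpha\in\Phi_L^+}2i\sin\pi\la v,\alpha^\vee\ra},\qquad v\in\ttt^*.
\]
This is the irreducible character of highest weight $\xi-\rho_L^\vee$ of the Lie algebra dual to that of $L$, where $\rho^\vee_L$ is the half-sum of the positive coroots of $L$. For $k\in\Z$ put
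\[
\sigma(k)=\begin{cases}\sin(\pi k/m)&\text{if }m\nmid k,\\ (-1)^{k/m}&\text{if }m\mid k.\end{cases}
\]
Then $\sigma(k)\neq0$ and $\sigma(k+m)=-\sigma(k)$.

\begin{prop}\label{reciprocity}
Let $x=\Exp(\xi/m)$ with $\xi\in P^\vee$ strictly dominant. Let $\eta\in P$, and put $\Psi=\Phi_\eta\cap\Phi_L$.
\begin{enumerate}
\item If $N_L(\eta)>N_L(x)$, then all partial derivatives of $\theta^L_\eta$ of order less than $N_L(\eta)-N_L(x)$ vanish at $\xi/m$. In particular $\theta^L_\eta(\xi/m)=0$.
\item If $N_L(\eta)=N_L(x)$, then $\theta^L_\eta(\xi/m)=\kappa_L(\xi,\eta)\,D_\Psi(\eta/m)$, where
\[
\kappa_L(\xi,\eta)=\widehat\theta^L_\xi(\eta/m)\cdot
\prod_{\alpha\in\Phi_L^+}\frac{\sigma(\la\eta,\alpha^\vee\ra)}{\sigma(\la\alpha,\xi\ra)}\cdot
\frac{\prod_{\alpha\in\Psi^+}\la\rho_\Psi,\alpha^\vee\ra}{\prod_{\alpha\in\Phi_x\cap\Phi_L^+}\la\alpha,\xi/m\ra}.
\]
Moreover,
\begin{equation}\label{periodic}
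\kappa_L(\xi,\eta+m\mu)=\mu(x^m)\,\kappa_L(\xi,\eta)\qquad(\mu\in P).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Evaluating $\sum_{w\in W_L}(-1)^w\ee(u\la w\eta,\xi\ra)$ in two ways gives
\begin{equation}\label{symmetry}
\theta^L_\eta(u\xi)\prod_{\alpha\in\Phi_L^+}\sin\pi u\la\alpha,\xi\ra
=\widehat\theta^L_\xi(u\eta)\prod_{\alpha\in\Phi_L^+}\sin\pi u\la\eta,\alpha^\vee\ra .
\end{equation}
Put $u=1/m+\tau$. Then $\sin\pi uk=\sigma(k)+O(\tau)$ if $m\nmid k$, and $\sin\pi uk=\sigma(k)\pi k\tau+O(\tau^2)$ if $m\mid k$. So the product on the left has a zero of order exactly $N_L(x)$ at $\tau=0$, and the product on the right has a zero of order at least $N_L(\eta)$.

In case (1), put $\delta=N_L(\eta)-N_L(x)$. We get $\theta^L_\eta(\xi/m+\tau\xi)=O(\tau^\delta)$. The same argument applies to any strictly dominant $\xi'\in\xi+mQ^\vee$, and by \eqref{shift} it gives $\theta^L_\eta(\xi/m+\tau\xi')=O(\tau^\delta)$. These $\xi'$ are Zariski dense in $\ttt$. Hence the homogeneous Taylor terms of degree less than $\delta$ vanish.

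In case (2), the formula is the equality of the coefficients of $\tau^{N_L(x)}$ in \eqref{symmetry}. Now replace $\eta$ by $\eta+m\mu$. The first factor of $\kappa_L$ is multiplied by $\ee(\la\mu,\xi-\rho_L^\vee\ra)$, by \eqref{shift} for the dual root system. The second is multiplied by $(-1)^{\la\mu,2\rho^\vee_L\ra}=\ee(\la\mu,\rho_L^\vee\ra)$, and the third is unchanged. This proves \eqref{periodic}.
\end{proof}

For $L=G$, part (2) identifies the constant in Karmakar's reduction theorem. It is an explicit nonzero multiple of a character value of the simply connected cover of $\wG$, taken at a lift of $s_\eta$. For $x=C_m$ that character is trivial, and we recover the following results of \cite[\S3]{NPP}.

\begin{corollary}\label{minimal}
We have $N_L(\eta)\ge N_L(\rho)$ for all $\eta\in P$, and $\kappa_L(\rho^\vee,\eta)\ne0$ when equality holds. In particular, $\Theta_\lambda(C_m)\neq0$ if and only if $N(\lambda+\rho)=N(\rho)$.
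\end{corollary}

\begin{proof}
The function $\widehat\theta^L_{\rho^\vee}(v)=\ee(\la v,\rho^\vee-\rho_L^\vee\ra)$ has no zeros, which gives the assertion on $\kappa_L$. For the inequality we may change $\eta$ modulo $mP$ so that it is regular. Take $\xi=\rho^\vee$ in \eqref{symmetry}. At $u=1/m$ the right side has a zero of order exactly $N_L(\eta)$, and the left side has a zero of order at least $N_L(C_m)=N_L(\rho)$. The last assertion now follows from Proposition \ref{reciprocity}.
\end{proof}

\begin{definition}
A weight $\eta$ is \emph{$L$-minimal} if $N_L(\eta)=N_L(\rho)$. An element $x\in T$ with $x^m$ central is \emph{$L$-minimal} if $N_L(x)=N_L(\rho)$. For $L=G$ we say \emph{minimal}.
\end{definition}

The element $C_m$ is $L$-minimal for every $L$, by \eqref{exponents}.

\section{Character values along a torus}\label{torus}

Let $x=\Exp(\xi/m)$ be $L$-minimal, with $\xi$ strictly dominant. Put $\kappa_L(\xi,\eta)=0$ when $\eta$ is not $L$-minimal. Proposition \ref{reciprocity}, Corollary \ref{minimal} and \eqref{shift} give, for all $\eta\in P$ and $Y\in\zz_L$,
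\begin{equation}\label{levi}
\theta^L_\eta(\xi/m+Y)=\kappa_L(\xi,\eta)\,\ee(\la\eta,Y\ra)\,D_{\Phi_\eta\cap\Phi_L}(\eta/m)
=\kappa_L(\xi,\eta)\,\theta^{\Phi_\eta\cap\Phi_L}_{\eta/m}(mY).
\end{equation}
We now use \eqref{descent} twice, first to go down from $\Phi$ to $\Phi_L$, and then to go up from $\Phi_\eta\cap\Phi_L$ to $\Phi_\eta$.

\begin{theorem}\label{expansion}
Let $x=\Exp(\xi/m)$ be $L$-minimal, with $\xi$ strictly dominant. For all $\nu\in P$ and $Y\in\zz_L$,
\begin{multline*}
\Delta_{\Phi\setminus\Phi_L}(\xi/m+Y)\,\theta_\nu(\xi/m+Y)\\
=\sum_{w\in W_L\backslash W/W_\nu}(-1)^w\kappa_L(\xi,w\nu)\,\Delta_{\Phi_{w\nu}\setminus\Phi_L}(mY)\,\chi_{w\nu}(mY).
\end{multline*}
Only the double cosets for which $w\nu$ is $L$-minimal contribute. None of the factors $\Delta$ vanishes identically on $\zz_L$.
\end{theorem}

\begin{proof}
By \eqref{descent}, the left side is $|W_L|^{-1}\sum_{w\in W}(-1)^w\theta^L_{w\nu}(\xi/m+Y)$, and the summand depends only on $W_Lw$. Fix $w$, and put $\eta=w\nu$ and $\Psi=\Phi_\eta\cap\Phi_L$. By \eqref{intersect}, the double coset $W_LwW_\nu=W_LW_\eta w$ contributes
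\[
\frac{(-1)^w}{|W_\Psi|}\sum_{u\in W_\eta}(-1)^u\theta^L_{u\eta}(\xi/m+Y).
\]
For $u\in W_\eta$ we have $u\eta\in\eta+mQ$. So $\Phi_{u\eta}=\Phi_\eta$, and $\kappa_L(\xi,u\eta)=\kappa_L(\xi,\eta)$ by \eqref{periodic}. By \eqref{levi} the contribution is therefore
\[
(-1)^w\kappa_L(\xi,\eta)\,\frac1{|W_\Psi|}\sum_{u\in W_\eta}(-1)^u\theta^\Psi_{u\eta/m}(mY).
\]
By \eqref{descent} for $\Psi\subset\Phi_\eta$, this is the stated term. The last assertion holds because no root outside $\Phi_L$ vanishes on $\zz_L$.
\end{proof}

We specialize to $x=C_m$. Let $\widetilde W_\rho$ be the stabilizer of $s_\rho$ in $W$, that is, the group of $u$ with $u\rho\in\rho+mP$. It preserves $\Phi_\rho$. Hence $\widetilde W_\rho=W_\rho\rtimes\Omega$, where $\Omega$ is the subgroup preserving $\Phi_\rho^+$. The group $\Omega$ is the component group of the centralizer of $s_\rho$. For $\eta\in\rho+mP$ put
\[
X_\eta=\sum_{\omega\in\Omega}\chi_{\omega\eta}.
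\]

Suppose that $\lambda$ is dominant and that $s_{\lambda+\rho}$ is conjugate to $s_\rho$. As in \cite{NPP}, we can choose $w\in W$ and $\mu\in P$ with
\begin{equation}\label{normal}
w(\lambda+\rho)=\rho+m\mu,\qquad w\Phi^+_{\lambda+\rho}=\Phi_\rho^+ .
\end{equation}
Then $X_{\rho+m\mu}$ is a sum of $|\Omega|$ irreducible characters of the Lie algebra of $G(m)$, each of dimension $d_\lambda$.

\begin{definition}
The Levi subgroup $L$ is \emph{$m$-adapted} if every $L$-minimal weight in $W\rho$ lies in $W_L\rho+mP$. Equivalently, $u\rho$ is $L$-minimal only for $u\in W_L\widetilde W_\rho$.
\end{definition}

\begin{theorem}\label{main}
Let $G$ be simply connected and semisimple, and let $m\geq1$.

{\rm(1)} If $L$ is $m$-adapted, then for all $(\lambda,w,\mu)$ as in \eqref{normal},
\begin{equation}\label{identity}
\Theta_\lambda(C_m\Exp Y)=(-1)^w\mu(c(G))\,\frac{X_{\rho+m\mu}(mY)}{X_\rho(mY)}
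\end{equation}
as meromorphic functions of $Y\in\zz_L$. Conversely, if \eqref{identity} holds for all such $(\lambda,w,\mu)$, then $L$ is $m$-adapted.

{\rm(2)} Let $G$ be of type $A_{n-1}$, $B_n$, $C_n$ or $D_n$, and write $n=am+b$ with $0\le b<m$. Then the Levi subgroup with $a$ blocks $\GL_m$, followed by a block of type $\GL_b$, $B_b$, $C_b$ or $D_b$ respectively, is $m$-adapted. In the exceptional groups, every standard Levi subgroup of the following types is $m$-adapted, whatever its root lengths.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
m&G_2&F_4&E_6&E_7&E_8\\ \hline
2&A_1&2A_1&3A_1&4A_1&4A_1\\
3&&A_2+A_1&2A_2+A_1&2A_2+A_1&2A_2+2A_1\\
4&&&&A_3+A_2+A_1&2A_3\\
5&&&A_4+A_1&A_4+A_2&A_4+A_3\\
7&&&&A_6&A_6+A_1\\
8&&&D_5&&A_7\\ \hline
\end{array}
\]
In these eighteen cases, \eqref{identity} also holds with the irreducible characters $\chi$ in place of the sums $X$. Moreover, $\Theta_\lambda$ vanishes on all of $C_m\Exp(\zz_L)$ if $\lambda+\rho$ is not minimal. If $\lambda+\rho$ is minimal, the expansion of Theorem \ref{expansion} at $C_m$ has exactly one nonzero term.

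{\rm(3)} Let $G$ be simple. The equivalence
\[
\Theta_\lambda(C_m)\neq0\iff s_{\lambda+\rho}\text{ is conjugate to }s_\rho\text{ in }\wG
\]
holds for all dominant $\lambda$ if and only if $m$ is in the following list.
\[
\begin{array}{|l|l|}
\hline
G& m\\ \hline
A_{n-1}\ (n\ge2)& m\mid n-1,\ \ m\mid n,\ \text{ or }\ m\mid n+1\\
B_n\ (n\ge2)& m\mid 2n,\ \ m\mid 2n+1,\ \text{ or }\ m=4\\
C_n\ (n\ge2)& m\mid 2n\ \text{ or }\ m\mid 2n+1\\
D_n\ (n\ge4)& m\mid n,\ \ m\mid 2n-1,\ \ (2n-2)/m\text{ an odd integer},\\
& m=2,\ \text{ or }\ m=6\text{ with }n\equiv5\bmod 6\\
G_2&1,2,3,6,7\\
F_4&1,2,3,4,6,8,12,13\\
E_6&1,2,3,6,9,12,13\\
E_7&1,2,3,6,7,14,18,19\\
E_8&1,2,3,4,5,6,8,10,12,15,20,24,30,31\\ \hline
\end{array}
\]
\end{theorem}

\begin{proof}
Parts (2) and (3) are proved in Part B. Here we prove (1), writing $\kappa_L(\eta)$ for $\kappa_L(\rho^\vee,\eta)$ and $c$ for $c(G)$.

We first determine a sign. For $\omega\in\Omega$ write $\omega\rho=\rho+m\mu_\omega$. Since $\omega$ permutes $\Phi_\rho^+$, we have $D_{\Phi_\rho}(\omega\rho/m)=D_{\Phi_\rho}(\rho/m)$. Proposition \ref{reciprocity}(2) for $L=G$ then gives
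\[
(-1)^\omega=\theta_{\omega\rho}(\rho^\vee/m)=\mu_\omega(c)\,\theta_\rho(\rho^\vee/m)=\mu_\omega(c).
\]
Let $\eta=\rho+m\mu$, so that $\omega\eta=\rho+m(\mu_\omega+\omega\mu)$. As $c$ is central, \eqref{periodic} gives
\begin{equation}\label{sign}
(-1)^\omega\kappa_L(\omega\eta)=\mu(c)\,\kappa_L(\rho)\qquad(\omega\in\Omega).
\end{equation}

Suppose that $L$ is $m$-adapted, and apply Theorem \ref{expansion} with $\nu=\eta$. The double cosets that contribute are the sets $W_L\omega W_\rho=W_LW_\rho\omega$ with $\omega\in\Omega$. Each of them arises from exactly $k=|\Omega\cap W_LW_\rho|$ elements $\omega$. Since $\Phi_{\omega\eta}=\Phi_\rho$, equation \eqref{sign} gives
\[
\theta_\eta(\rho^\vee/m+Y)=\mu(c)\,K(Y)\,X_\eta(mY),
\qquad
K(Y)=\frac{\kappa_L(\rho)\,\Delta_{\Phi_\rho\setminus\Phi_L}(mY)}{k\,\Delta_{\Phi\setminus\Phi_L}(\rho^\vee/m+Y)} .
\]
The function $K$ does not depend on $\eta$. Taking $\eta=\rho$ shows that $K(Y)=1/X_\rho(mY)$. As $\theta_{\lambda+\rho}=(-1)^w\theta_\eta$, this proves \eqref{identity}.

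For the converse, choose a real $Y\in\zz_L$ whose stabilizer in $W$ is $W_L$. Choose a dominant $\mu_0\in Q$ such that the numbers $\la u\mu_0,Y\ra$, for $u\in W_L\backslash W$, are distinct. After scaling $Y$ down, the numbers $q_u=\ee(m\la u\mu_0,Y\ra)$ are distinct, and $X_\rho(mY)$ and $\Delta_{\Phi_\rho\setminus\Phi_L}(mY)$ are nonzero. Take $\lambda=jm\mu_0$ for $j=0,1,2,\dots$, with $w=1$ and $\eta=\lambda+\rho$. By \eqref{descent}, \eqref{levi} and \eqref{periodic},
\[
\Delta_{\Phi\setminus\Phi_L}(\rho^\vee/m+Y)\,\theta_\eta(\rho^\vee/m+Y)=\sum_{u\in W_L\backslash W}p_u(j)\,q_u^j,
\]
where
\[
p_u(j)=(-1)^u\kappa_L(u\rho)\,\ee(\la u\rho,Y\ra)\,D_{\Phi_{u\rho}\cap\Phi_L}(u\rho/m+ju\mu_0).
\]
This is a polynomial in $j$. If $u\rho$ is $L$-minimal, then $p_u(0)\neq0$ by Corollary \ref{minimal}.

On the other hand, apply \eqref{descent} to $\Phi_\rho\cap\Phi_L\subset\Phi_\rho$. It writes $X_\eta(mY)$ as a combination, with coefficients polynomial in $j$, of the $q_u^j$ with $u\in\widetilde W_\rho$ only. The sequences $j\mapsto j^lq^j$, for distinct pairs $(l,q)$ with $q\neq0$, are linearly independent. So \eqref{identity} forces $u\in W_L\widetilde W_\rho$ whenever $u\rho$ is $L$-minimal.
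\end{proof}

\begin{remark}
The group $G$ is itself $m$-adapted, and \eqref{identity} at $Y=0$ is the formula $\Theta_\lambda(C_m)=(-1)^w\mu(c(G))d_\lambda/d_m$ of \cite{NPP}. For a classical group with $b=0$, the coset in part (2) is the family of elements studied in \cite{LR,Pr,AK}. We do not claim that part (2) lists all adapted Levi subgroups. When $L$ is not adapted, Theorem \ref{expansion} still computes $\Theta_\lambda$ on the coset, as a sum of several terms.
\end{remark}

\section{Explicit calculations for $G_2$ and $E_8$}\label{examples}

\begin{example}
Let $G=G_2$, $m=2$ and $\lambda=k\omega_1+l\omega_2$, with $\alpha_1$ short. If $k$ and $l$ are both odd, then $\Theta_\lambda$ vanishes on both of the curves below. Otherwise $\Phi_{\lambda+\rho}^+$ consists of a short root and a long root. Let $2a$ and $2b$ be the values of $\lambda+\rho$ on the corresponding coroots. By \cite[\S7]{NPP}, these and the sign $\epsilon=(-1)^w$ are as follows.
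\[
\begin{array}{|l|c|c|c|}
\hline
&2a&2b&\epsilon\\ \hline
k\text{ even},\ l\text{ even}&k+3l+4&k+l+2&+1\\
k\text{ odd},\ l\text{ even}&k+1&k+2l+3&-1\\
k\text{ even},\ l\text{ odd}&2k+3l+5&l+1&-1\\ \hline
\end{array}
\]
Here $\Phi_\rho^+=\{\alpha_1+\alpha_2,\,3\alpha_1+\alpha_2\}$. Put $[j]=z^j-z^{-j}$. Theorem \ref{main} gives
\[
\Theta_\lambda(C_2t)=
\begin{cases}
\epsilon\,\dfrac{[a][b]}{[2][1]}&\text{if }\alpha_1(t)=1,\ \alpha_2(t)=z,\\[3mm]
\epsilon\,\dfrac{[a][3b]}{[2][3]}&\text{if }\alpha_1(t)=z,\ \alpha_2(t)=1.
\end{cases}
\]
At $z=1$ both reduce to the value $\epsilon ab/2$ found in \cite{NPP}. For the representation of dimension $7$ they give $-1$ and $1-z^2-z^{-2}$, as one checks directly from its weights.
\end{example}

\begin{example}
Let $G=E_8$ and $m=2$. Then $G(2)$ has type $D_8$ and $d_2=16$ \cite[Theorem 7.1]{K2}, so $\chi_\rho$ is the character of the vector representation of ${\rm Spin}_{16}$. Take $L$ of type $4A_1$. On the four dimensional coset $C_2\Exp(\zz_L)$, each $\Theta_\lambda$ is zero or, up to sign, an irreducible character of ${\rm Spin}_{16}$ divided by the vector character, both taken at $2Y$.
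\end{example}

\begin{example}
Theorem \ref{expansion} also applies to the involution $x$ of $E_8$ with centralizer $E_7A_1$. Identify $P=Q=P^\vee$, so that $\xi$ is congruent to a root modulo $2Q$. Take $L$ of type $3A_1$. Its simple roots are conjugate to $\varepsilon_1-\varepsilon_2$, $\varepsilon_1+\varepsilon_2$, $\varepsilon_3-\varepsilon_4$. Exactly $16$ roots have odd product with all three. They give $8$ classes modulo $2Q$, which form a single $W_L$-orbit by \eqref{intersect}. Conjugate $x$ so that $\xi$ lies in one of these classes. Then $x$ is $L$-minimal.

If $\lambda+\rho$ is congruent to a root modulo $2Q$, the expansion thus has one term. We may take $\eta=w(\lambda+\rho)\equiv\xi$, and then
\[
\Theta_\lambda(x\Exp Y)=(-1)^w\kappa_L(\xi,\eta)\,\frac{\Delta_{\Phi_x}(2Y)}{\Delta_{\Phi\setminus\Phi_L}(\xi/2+Y)}\,\chi_\eta(2Y)
\]
on a space of dimension five, with $|\kappa_L(\xi,\eta)|=1$. Of the $117$ positive roots outside $\Phi_L$, exactly $64$ lie in $\Phi_x$. Letting $Y\to0$ gives $|\Theta_\lambda(x)|=2^{64-53}d_\lambda=2^{11}d_\lambda$. This agrees with the constant computed in \cite[Table 4]{K2}.
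\end{example}

\section{Vanishing at a general torsion element}\label{general}

For a subsystem $\Psi$, let $E(\Psi)$ be the span of the $W$-translates of the polynomial $D_\Psi$. By a theorem of Macdonald \cite{Ma}, it is an irreducible representation of $W$. We show that vanishing at $x$ is controlled by $E(\Phi_x)$, of which the dimension of the centralizer records only the degree.

We begin with a lemma. The nonvanishing of its first determinant is Chebotar\"ev's theorem, and that of the other two is in \cite{GKK}. The proof adapts the argument of \cite{EI} for the first.

\begin{lemma}\label{minors}
Let $p$ be a prime, $\zeta=\ee(1/p)$, and $\val$ the $(1-\zeta)$-adic valuation. Let $a,b\in\Z^t$.
\begin{enumerate}
\item Let $\Psi$ be a subsystem of $\{\pm\varepsilon_i\pm\varepsilon_j,\pm2\varepsilon_i\}$ such that $\la\alpha,a\ra$ and $\la b,\alpha^\vee\ra$ are prime to $p$ for all $\alpha\in\Psi$. Then $\sum_{w\in W_\Psi}(-1)^w\zeta^{\la wb,a\ra}$ has valuation $|\Psi^+|$.
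\item If the $a_j$ are distinct modulo $p$, and so are the $b_l$, then $\det(\zeta^{a_jb_l})\ne0$.
\item Let $p$ be odd. Suppose that the $a_j$ are distinct modulo $p$ up to sign, and so are the $b_l$. Then $\val\det(\zeta^{a_jb_l}+\zeta^{-a_jb_l})=t(t-1)$. If also no $a_j$ or $b_l$ is divisible by $p$, then $\val\det(\zeta^{a_jb_l}-\zeta^{-a_jb_l})=t^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Weyl's formulas, the sum in (1) is $B\prod_{\alpha\in\Psi^+}(1-\zeta^{-\la\alpha,a\ra})$, where $B\in\Z[\zeta]$ is congruent to $D_\Psi(b)$ modulo $1-\zeta$. The integer $D_\Psi(b)$ divides $\prod_{\alpha\in\Psi^+}\la b,\alpha^\vee\ra$, so it is prime to $p$. This proves (1). The cases $\Psi=A_{t-1}$ and $\Psi=C_t$ give (2) and the second determinant in (3). The first determinant in (3) is the sum of two such expressions for $\Psi=D_t$, one for $b$ and one for $b$ with a sign changed. The two factors $B$ add up to $2D_\Psi(b)$ modulo $1-\zeta$.
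\end{proof}

We call the two determinants in (3) the cosine and the sine determinant.

\begin{theorem}\label{vanishing}
Let $x\in T$ with $x^m$ central, and let $\nu\in P$. Consider the conditions:
\begin{enumerate}
\item[(i)] $\Theta_\lambda(x)\neq0$ for some dominant $\lambda$ with $s_{\lambda+\rho}=s_\nu$;
\item[(ii)] the restriction of $E(\Phi_x)$ to $W_\nu$ contains the sign character.
\end{enumerate}
Then {\rm(i)} implies {\rm(ii)}. The converse holds if $G$ is of type $A$ and $m$ is prime, or if $G$ is of type $B$, $C$ or $D$ and $m$ is an odd prime. In these cases, for every $\lambda$ with $N(\lambda+\rho)=N(x)$,
\[
\Theta_\lambda(x)\neq0\iff E(\Phi_{\lambda+\rho})=E(\Phi_x).
\]
\end{theorem}

\begin{proof}
Write $x=\Exp(\xi/m)$, where $\xi\in P^\vee$ need not be dominant. We start from the polynomial used in \cite[Theorem 6.1]{K2},
\[
F(v)=\sum_{w\in W}(-1)^w\ee(\la w\nu,\xi\ra/m)\,D_{\Phi_x}(wv).
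\]
Apply \eqref{descent} to $\Phi_x\subset\Phi$, and then \eqref{shift}. This shows that $\theta_\eta(\xi/m)$ is a nonzero multiple of $F(\eta)$ for each $\eta\in\nu+mP$. The strictly dominant weights in this coset are Zariski dense, so (i) means that $F\ne0$. Now $F$ lies in $E(\Phi_x)$. It is skew under $W_\nu$, because $W_\nu$ fixes $\nu$ modulo $mQ$. Hence (i) implies (ii).

If $N(\nu)=N(x)$, a $W_\nu$-skew polynomial of degree $N(x)$ is a multiple of $D_{\Phi_\nu}$. Then (ii) means that $E(\Phi_\nu)=E(\Phi_x)$, and a nonzero $F$ has no zero at a regular weight. So the last assertion follows from the converse, which we now prove.

Let $m=p$ and $\zeta=\ee(1/p)$. Condition (ii) and the condition $F\neq0$ depend only on the $W$-orbits of $\xi$ modulo $pP^\vee$ and of $\nu$ modulo $pP$. So in the usual coordinates we may assume that $\xi,\nu\in\Z^n$, with $0\le\xi_j<p$ in type $A_{n-1}$ and $0\le\xi_j<p/2$ in the other types. In type $A$, passing to integer coordinates multiplies $F$ by a nonzero scalar. In type $D$, we may first have to apply a diagram automorphism to both $\xi$ and $\nu$.

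Call a maximal set of indices with equal $\xi_j$ a \emph{block}. On each block let $k_j$ take the values $0,1,2,\dots$ in turn. The exception is the block where $\xi_j=0$ outside type $A$: there we use $1,3,5,\dots$ in types $B$ and $C$, and $0,2,4,\dots$ in type $D$. Then $D_{\Phi_x}$ is a nonzero multiple of the $W_x$-antisymmetrization of $\prod_j v_j^{k_j}$, and $W_x$ fixes $\xi$. Put
\[
F^0=\det\bigl(v_l^{k_j}\zeta^{\xi_j\nu_l}\bigr),\qquad
F^\pm=\det\bigl(v_l^{k_j}(\zeta^{\xi_j\nu_l}\pm(-1)^{k_j}\zeta^{-\xi_j\nu_l})\bigr).
\]
It follows that $F$ is a nonzero multiple of $F^0$ in type $A$, of $F^-$ in types $B$ and $C$, and of $F^++F^-$ in type $D$.

Let $(k'_l)$ be a rearrangement of $(k_j)$, and let $c^0$, $c^\pm$ be the coefficients of $\prod_l v_l^{k'_l}$ in $F^0$, $F^\pm$. Up to sign, each is the product over $k$ of the minors of the scalar matrix with rows $\{j:k_j=k\}$ and columns $\{l:k'_l=k\}$. Let $n_k$ be the size of the $k$-th minor. In $c^-$ the minors are sine determinants for even $k$ and cosine determinants for odd $k$. In $c^+$ it is the other way round.

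Assume (ii). Take a nonzero $W_\nu$-skew $f\in E(\Phi_x)$, and let $\prod_l v_l^{k'_l}$ be a monomial of $f$. Its exponents are a rearrangement of $(k_j)$. No reflection in $W_\nu$ can fix this monomial. So within each minor the $\nu_l$ are distinct modulo $p$, and outside type $A$ they are distinct up to sign. The $\xi_j$ have the same property by construction. In type $A$, Lemma \ref{minors} gives $c^0\ne0$. In types $B$ and $C$, skewness also forces $k'_l$ to be odd when $p\mid\nu_l$, so the lemma gives $c^-\neq0$.

In type $D$, the $k'_l$ with $p\mid\nu_l$ are distinct, and they have the same parity because $W_\nu$ contains the double sign changes at these places. Suppose that they are odd, and let $k'_l=2k+1$ be one of them. Since $n_{2k}\ge n_{2k+1}$, there is an $l'$ with $k'_{l'}=2k$ whose class $\pm\nu_{l'}$ does not occur in the minor of index $2k+1$. Exchanging $k'_l$ and $k'_{l'}$ preserves distinctness in every minor. So we may assume that all the $k'_l$ with $p\mid\nu_l$ are even.

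Now $c^+\ne0$ by Lemma \ref{minors}. If $p$ divides some $\xi_j$ or $\nu_l$, then $c^-=0$. Otherwise
\[
\val c^--\val c^+=\sum_k(-1)^kn_k,
\]
which is the number of blocks of odd size. So $c^++c^-\ne0$, except possibly when all $\xi_j$ are nonzero and all blocks have even size.

In that last case, let $z$ be the vector with coordinates $1,-1,2,-2,\dots$ on each block. Let $\Psi$ be the set of roots orthogonal to $z$. Then $\Psi\cap\Phi_x=\emptyset$, and $W_\Psi$ is the stabilizer of $z$. If $D_{\Phi_x}(wz)\neq0$, then $wz$ has distinct coordinates on each block. Counting in turn its coordinates of absolute value $1,2,\dots$ shows that $wz\in W_xz$. Hence
\[
F(z)=|W_x|\,D_{\Phi_x}(z)\sum_{w\in W_\Psi}(-1)^w\zeta^{\la w\nu,\xi\ra}.
\]
The elements of $E(\Phi_x)$ vanishing on $Wz$ form a proper subrepresentation, which must be zero. So $f(uz)\neq0$ for some $u\in W$. As $f$ vanishes on the reflecting hyperplanes of $W_\nu$, we get $\Psi\cap\Phi_{u^{-1}\nu}=\emptyset$. Replace $\nu$ by $u^{-1}\nu$. Then $F(z)\ne0$ by Lemma \ref{minors}(1).
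\end{proof}

\begin{remark}
For $\SL_n$, let $\pi(x)$ and $\pi(s_\nu)$ be the partitions formed by the eigenvalue multiplicities. By Young's rule, (ii) says that $\pi(x)$ dominates $\pi(s_\nu)$. This is stronger than $N(x)\ge N(\nu)$, as the partitions $(3,3)$ and $(4,1,1)$ show.

The converse can fail for composite $m$. In $\SL_3$ take $m=6$, $\nu=2\rho$, and $x$ proportional to ${\rm diag}(1,\ee(1/6),-1)$. Both $\Phi_x$ and $\Phi_\nu$ are empty, yet the adjoint character vanishes at $x$, so $F=0$. Mar\'in \cite{Mar} gives a similar example in ${\rm Sp}_4$. We have not proved the converse for elements of prime order in the exceptional groups.
\end{remark}

\part*{Part B: Minimal elements of the dual group}

\section{Kac coordinates and a counting lemma}\label{kac}

In this part $G$ is simple, with Coxeter number $h$, and $f=|P/Q|$. Call $m$ \emph{rigid} if the elements $s_\eta$, for $\eta$ minimal, are all conjugate in $\wG$. Every class in $P/mP$ contains a weight $\lambda+\rho$ with $\lambda$ dominant. So by Corollary \ref{minimal}, part (3) of Theorem \ref{main} says that its table lists the rigid $m$.

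Number the nodes of the extended Dynkin diagram of $\wG$ as in \cite{Bo}. Let $a_0=1$, and let $a_1,\dots,a_r$ be the coefficients of the highest root of $\wG$, so that $\sum_{i\ge0} a_i=h$. We use the following form of Kac's classification; see \cite{Re1}. The $W$-orbits on $P/mQ$ correspond bijectively to the tuples $(s_0,\dots,s_r)$ of nonnegative integers with $\sum a_is_i=m$. The zero set $J=\{i:s_i=0\}$ is the Dynkin diagram of the centralizer of $s_\eta$. Two tuples give conjugate elements of $\wG$ exactly when they lie in one orbit of $P/Q$. This group acts by diagram automorphisms, and it is transitive on the nodes with $a_i=1$.

Put $a(J)=\sum_{i\in J}a_i$. The zero set of a tuple satisfies
\begin{equation}\label{zeroset}
a(J)\ge h-m,
\end{equation}
and it determines the tuple if equality holds. Conversely, $J$ is the zero set of some tuple if equality holds, or if $0\notin J$ and \eqref{zeroset} holds.

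\begin{lemma}\label{large}
If $G$ is not of type $A$, then an integer $m\ge h$ is rigid if and only if $m=h$ or $m=h+1$.
\end{lemma}

\begin{proof}
Here $N(\rho)=0$, so the minimal tuples are the positive ones. For $m=h$ there is one. For $m=h+1$ there is one for each node with $a_i=1$, and these are equivalent. For $m\ge h+2$, choose a node $i$ with $a_i=2$. There is a positive tuple with $s_i=2$, and it is not equivalent to $(m-h+1,1,\dots,1)$.
\end{proof}

\begin{lemma}\label{count}
Suppose that $N_L(\rho)=0$. Let $k(L,m)$ be the number of $W_L$-orbits of $L$-minimal classes in $P/mQ$.
\begin{enumerate}
\item There are at most $k(L,m)$ minimal $W$-orbits in $P/mQ$. Suppose that there are exactly $k(L,m)$. Then the number of double cosets $W_LwW_\nu$ with $w\nu$ $L$-minimal is $1$ if $\nu$ is minimal, and $0$ otherwise.
\item We have $k(L,m)=f\,m^{\dim\zz_L}\prod_i\gamma_i$, with one factor for each irreducible component of $\Phi_L$. The factor is $\frac1m\binom m{j+1}$ for a component $A_j$, and it is $\frac14$ for a component $D_5$ when $m=8$.
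\end{enumerate}
\end{lemma}

\begin{proof}
The double cosets in (1) correspond to the $L$-minimal $W_L$-orbits inside the $W$-orbit of $\nu$ in $P/mQ$. So it is enough to show that there is at least one when $\nu$ is minimal. Take $\nu$ strictly dominant in its class. Then $\theta_\nu(\rho^\vee/m)\neq0$ by Corollary \ref{minimal}, so the sum in Theorem \ref{expansion} has a nonzero term.

For (2), note that $\eta$ is $L$-minimal exactly when $\Phi_\eta\cap\Phi_L=\emptyset$. By \eqref{intersect}, $W_L$ acts freely on such classes. Let $P_L$ be the weight lattice of $\Phi_L$. Restriction $P/mQ\to P_L/mP_L$ is surjective, with fibres of size $fm^{\dim\zz_L}$. So $\gamma_i$ is the number of regular classes of weights modulo $m$ for the $i$-th component, divided by the order of its Weyl group. For $A_j$ this is $(m-1)\cdots(m-j)/(j+1)!$. For $D_5$ with $m=8$, its Coxeter number, the regular weights form one free orbit modulo $8$ times the root lattice. That lattice has index $4$ in the weight lattice, which gives $\frac14$.
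\end{proof}

\section{Classical groups}\label{classical}

We use the usual coordinates $\eta=(\eta_1,\dots,\eta_n)$ on weights. The types named are those of $G$.

\subsection{Adapted Levi subgroups}
Let $L$ be as in Theorem \ref{main}(2). The coordinates of $\rho$ are consecutive integers or consecutive half-integers. So each of its first $a$ blocks of length $m$ is a complete set of residues of $\Z$, or of $\frac12+\Z$, modulo $m$.

Suppose that $u\rho$ is $L$-minimal. By Corollary \ref{minimal}, applied to each factor of $L$, each of the first $a$ blocks of $u\rho$ has pairwise incongruent entries. It is therefore the same complete set of residues. The full multisets of residues of $\rho$ and $u\rho$ agree, where outside type $A$ residues are taken up to sign. Hence the last $b$ coordinates of $\rho$ and $u\rho$ agree modulo $m$, up to a permutation in type $A$ and up to a signed permutation otherwise. In type $D$ with $b\ge1$, the last coordinate of $\rho$ is $0$, so the number of sign changes can be made even. Thus $u\rho\in W_L\rho+m\Z^n$, and $L$ is $m$-adapted.

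\subsection{Rigid integers in type $A_{n-1}$}
Here $N(\eta)=\sum_c\binom{n_c}2$, where $n_c$ counts the coordinates congruent to $c$ modulo $m$. This is least exactly when the $n_c$ differ by at most $1$. So the minimal conjugacy classes correspond to the subsets of $\Z/m$ of size $b$, up to translation. There is only one exactly when $b\in\{0,1,m-1\}$. This case is already in \cite{NPP}.

\subsection{Rigid integers in types $B_n$, $C_n$, $D_n$}
By Lemma \ref{large} we may assume that $m\le h$. In type $C$ we have $P=\Z^n$. In types $B$ and $D$ a weight is integral or half-integral. If $m$ is odd, we may take it integral, and congruence modulo $mP$ is then congruence modulo $m\Z^n$. If $m$ is even, integrality depends only on the class modulo $mP$, and there is one further identification $\iota$, which adds $m/2$ to every coordinate.

Sort the coordinates into \emph{boxes} according to their residue $\pm c$ modulo $m$. A box with $k$ coordinates contributes to $N(\eta)$ the sum of the first $k$ terms of the sequence
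\[
\begin{array}{ll}
0,1,2,\dots&\text{if }2c\not\equiv0,\\
1,3,5,\dots&\text{if }2c\equiv0\text{ in type }B,\text{ or }c\equiv0\text{ in type }C,\\
0,2,4,\dots&\text{if }2c\equiv0\text{ in type }D,\text{ or }c\equiv m/2\text{ in type }C.
\end{array}
\]
Over all boxes together, each even number $\geq0$ occurs $u$ times as a term, and each odd number $\geq 1$ occurs $m-u$ times, where $u$ is as follows.
\[
\begin{array}{|l|c|c|c|}
\hline
&B_n&C_n&D_n\\ \hline
m\text{ odd}&(m-1)/2&(m-1)/2&(m+1)/2\\
m\text{ even},\ \eta\text{ integral}&m/2-1&m/2&m/2+1\\
m\text{ even},\ \eta\text{ half-integral}&m/2&&m/2\\ \hline
\end{array}
\]
For a given entry of this table, $N(\eta)$ is least exactly when the terms used are $n$ smallest ones.

Raising $u$ to $u+1$ does not increase the $j$-th smallest term for any $j$, and it lowers the $(u+1)$-th. For even $m\le h$, the larger of the two values of $u$ in types $B$ and $D$ is at most $n$. So for even $m$ the minimal weights are half-integral in type $B$ and integral in type $D$. In type $D$ we have $u\le n$ for odd $m$ as well. Hence a minimal weight always has a coordinate congruent to $0$ in type $D$, and the parity condition on sign changes plays no role.

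The minimal conjugacy classes therefore correspond to the ways of choosing $n$ smallest terms, taken modulo $\iota$ when $\iota$ is present. There is a single way exactly when $n\equiv0$ or $n\equiv u\pmod m$. In types $B$ and $C$ this says that $m\mid2n$ or $m\mid2n+1$. In type $D$ it says that $m\mid n$, or $m\mid 2n-1$, or $(2n-2)/m$ is an odd integer.

Otherwise one must choose a proper nonempty subset of a set of $u$ or $m-u$ equal terms. Since $\iota$ is an involution, this gives a single class only if the set has two elements and $\iota$ exchanges them. The candidates are:
\begin{itemize}
\item type $B$, $m=4$, $n$ odd, with the boxes $\pm\frac12$ and $\pm\frac32$;
\item type $D$, $m=2$, $n$ odd, with the boxes $0$ and $1$;
\item type $D$, $m=6$, $n\equiv5\pmod6$, with the boxes $\pm1$ and $\pm2$.
\end{itemize}
In each case $\iota$ does exchange the two boxes. This proves parts (2) and (3) of Theorem \ref{main} for the classical groups.

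\section{Exceptional groups}\label{exceptional}

We need the following data, where $ij$ denotes an edge between the nodes $i$ and $j$.
{\small
\[
\begin{array}{|c|l|l|l|}
\hline
&(a_0,\dots,a_r)&\text{edges}&\text{exponents}\\ \hline
G_2&1,3,2&02,12&1,5\\
F_4&1,2,3,4,2&01,12,23,34&1,5,7,11\\
E_6&1,1,2,2,3,2,1&02,13,24,34,45,56&1,4,5,7,8,11\\
E_7&1,2,2,3,4,3,2,1&01,13,24,34,45,56,67&1,5,7,9,11,13,17\\
E_8&1,2,3,4,6,5,4,3,2&08,13,24,34,45,56,67,78&1,7,11,13,17,19,23,29\\ \hline
\end{array}
\]
}
The multiple edges are $12$ in $G_2$ and $23$ in $F_4$.

\subsection{Integers that are not rigid}\label{nonrigid}
The next table covers every $m<h$ that is missing from the list in Theorem \ref{main}(3). It gives $N(\rho)$, computed from \eqref{exponents}, and at least two sets $J$, written as strings of digits.
{\small
\[
\begin{array}[t]{|c|c|c|l|}
\hline
&m&N(\rho)&J\\ \hline
G_2&4,5&1&1,\ 2\\ \hline
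F_4&5&4&124,\ 134\\
&7&2&13,\ 24\\
&9,10,11&1&2,\ 3\\ \hline
E_6&4&7&12356,\ 1245\\
&5&5&1235,\ 1246\\
&7&3&235,\ 34\\
&8&2&14,\ 35\\
&10,11&1&3,\ 4\\ \hline
E_7&4&13&0123567,\ 012456\\
&5&10&123567,\ 012457\\
&8&5&1235,\ 1246\\
&9&4&2357,\ 145\\
&10,11&3&146,\ 235\\
&12,13&2&14,\ 35\\
&15,16,17&1&3,\ 4\\ \hline
\end{array}
\quad
\begin{array}[t]{|c|c|c|l|}
\hline
&m&N(\rho)&J\\ \hline
E_8&7&14&1235678,\\
&&&0123467,\\
&&&0124568\\
&9&10&123567,\ 124578\\
&11&8&123568,\ 123578\\
&13&6&23568,\ 12357\\
&14&5&2356,\ 1457\\
&16,17&4&2357,\ 2358\\
&18,19&3&146,\ 235\\
&21,22,23&2&46,\ 47\\
&25,\dots,29&1&4,\ 5\\ \hline
\end{array}
\]
}
Each $J$ satisfies \eqref{zeroset}, with equality if $0\in J$, so it is the zero set of a tuple. Its diagram has $N(\rho)$ positive roots, so the tuple is minimal. No diagram automorphism carries one set listed for a given $m$ to another. Hence none of these $m$ is rigid.

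\subsection{Adapted Levi subgroups}\label{adapted}
In each of the eighteen cases, the exponents of $W_L$ are less than $m$, so $N_L(\rho)=0$. Lemma \ref{count}(2) gives the following values of $k(L,m)$.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
m&G_2&F_4&E_6&E_7&E_8\\ \hline
2&1&1&3&1&1\\
3&&1&1&2&1\\
4&&&&3&1\\
5&&&6&4&1\\
7&&&&2&3\\
8&&&6&&1\\ \hline
\end{array}
\]
For example, for $E_7$ with $m=5$ and $L$ of type $A_4+A_2$, the value is $2\cdot5\cdot\frac15\cdot\frac{10}5=4$.

We check that there are at least $k(L,m)$ minimal $W$-orbits in $P/mQ$. This is clear when $k(L,m)=1$. If $m$ is prime to $f$, each minimal conjugacy class in $\wG$ gives $f$ such orbits, because the weights $\eta+m\mu$, for $\mu\in P/Q$, are distinct modulo $Q$. The class of $s_\rho$ then settles $(E_6,2)$, $(E_7,3)$ and $(E_7,7)$. The classes listed in \S\ref{nonrigid} settle $(E_6,5)$, $(E_6,8)$, $(E_7,5)$ and $(E_8,7)$. For $(E_7,4)$, take the two sets listed there together with the mirror image $123467$ of the second.

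Thus equality holds in Lemma \ref{count}(1). For $\nu=\rho$ it shows that $u\rho$ is $L$-minimal only for $u\in W_LW_\rho$, so $L$ is $m$-adapted. For general $\nu$ it shows that the expansion of Theorem \ref{expansion} at $C_m$ has one term if $\nu$ is minimal, and none otherwise. For $\nu=\rho+m\mu$ that term is the one with $w=1$. Dividing it by the term for $\nu=\rho$ and using \eqref{periodic}, we get \eqref{identity} with $\chi$ in place of $X$. This completes the proof of Theorem \ref{main}(2).

\subsection{Rigid integers}
It remains to show that the listed integers $m<h$ are rigid. The divisors of $h$ among them are covered by \cite[Theorem 4.1]{NPP}, recalled as (c) in the introduction. In the cases $(E_7,7)$, $(E_8,4)$ and $(E_8,8)$, we saw in \S\ref{adapted} that the class of $s_\rho$ accounts for all the minimal orbits.

Six cases are left. In each of them $m$ is the order of an elliptic regular element of $W$, a situation studied by Reeder \cite{Re2}. We check them directly, by showing that only one set $J$ with $N(\rho)$ positive roots satisfies \eqref{zeroset}, and that it does so with equality.

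For $(F_4,8)$, $(E_6,9)$, $(E_7,14)$ and $(E_8,24)$ we have $N(\rho)=1$. Here $h-m$ is the largest of the $a_i$, and it is attained at a single node.

For $(E_8,20)$ we have $N(\rho)=2$. The only pair of non-adjacent nodes with $a(J)\ge10$ is $\{4,6\}$, and it has $a(J)=10$.

For $(E_8,12)$ we have $N(\rho)=6$, and we need $a(J)\ge18$. The diagram contains no $6A_1$. A subdiagram of type $A_3$ has $a(J)\le15$, and one of type $2A_2$ has $a(J)\le17$. This leaves the type $A_2+3A_1$. Its edge cannot be $34$. For the edges $13$, $24$, $45$, $56$, $67$, $78$, $08$, the largest values of $a(J)$ are $17$, $17$, $17$, $18$, $16$, $17$, $15$ respectively. The value $18$ is attained only by $J=\{2,3,5,6,8\}$.

Together with Lemma \ref{large}, this completes the proof of Theorem \ref{main}(3). \qed

\end{document}
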